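\documentclass[10pt,twoside,twocolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,cite,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FS}{{\mathfrak S_n}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\bfa}{{\boldsymbol a}}
\newcommand{\bfb}{{\boldsymbol b}}
\newcommand{\bfr}{{\boldsymbol r}}
\newcommand{\bfu}{{\boldsymbol u}}

\begin{document}

\title{Division with Remainder and the Capacity of Codes for Rank Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barg and Mazumdar determined the asymptotic rate of optimal codes in
permutations under the Kendall tau distance. We prove their theorem
directly from the definition of the distance, without inversion vectors or
sphere packing. The idea is to divide the position of every element by an
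integer $q$. The quotients give the upper bound on the size of codes, and
fixing the remainders gives the lower bound. One argument covers all growth
rates of the distance.
\end{abstract}

{\bfseries\itshape Index terms}---{\small\bf Capacity, Gilbert bound,
Kendall tau distance, rank permutation codes, Singleton bound.}

\section{Introduction}
Rank modulation stores information in the relative order of $n$ quantities,
so its codewords belong to the set $\FS$ of permutations of
$[n]=\{1,\dots,n\}$. The scheme was proposed for channels with impulse noise
\cite{CK} and later for flash memories \cite{JSB}. Write a permutation as a
list $\sigma=(\sigma(1),\dots,\sigma(n))$. An elementary error transposes
two neighboring entries of the list, and the {\em Kendall tau distance}
$d_\tau(\sigma,\pi)$ is the least number of such transpositions that turn
$\sigma$ into $\pi$. Let $A(n,d)$ be the largest size of a subset of $\FS$
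whose distinct members are at distance at least $d$ from one another.

The main theorem of Barg and Mazumdar \cite[Theorem 3.1]{BM} gives the limit
of $\ln A(n,d)/\ln n!$ for $d$ ranging from $O(n)$ to $\Theta(n^2)$. Their
proof treats the two ends of this range by asymptotic enumeration of
permutations with a given number of inversions \cite{M,LP}. For intermediate
distances it passes to the $\ell_1$ metric on $[n]^n$ through the
Diaconis--Graham inequalities \cite{DG}, compares balls with different
centers, and estimates an inclusion-exclusion formula for their volume.

The simplest earlier proof that we know of comes from the work of Farnoud,
Schwartz, and Bruck \cite[Sect.~IV-A]{FSB} and of Mao, Weed, and Rigollet
\cite[Prop.~3, Lemma~4]{MWR}. It rests on three classical facts: the metric
is invariant, the distance to the identity is the number of inversions, and
permutations are in bijection with inversion vectors. These facts identify a
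Kendall ball with the integer points of a truncated simplex. The number of
such points is bounded above by a binomial coefficient and below by the size
of a box. The two estimates are then substituted in the Gilbert and sphere
packing bounds and evaluated asymptotically.

\vspace*{1mm}{\em Our results.} We deduce the theorem from the inequalities
\begin{equation}\label{eq:main}
  \frac{n!}{(12q)^n}\le A(n,nq)\le\Big\lceil\frac nq\Big\rceil^n,
\end{equation}
which hold for all positive integers $n$ and $q$. Divide the position of
each element by $q$. Permutations with equal quotients are close, and the
right-hand inequality follows by the pigeonhole principle. Among
permutations with equal remainders, elements move only by multiples of $q$.
This reduces the left-hand inequality to a count that does not depend on
$q$, for which a geometric series suffices. The proof needs none of the
three facts listed above, no lower bound on the volume of a ball, and no
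binomial coefficients.

The ingredients have precedents. For the $\ell_\infty$ metric on
permutations, Tamo and Schwartz \cite{TS} bounded codes from above using
blocks of consecutive values, and constructed codes from residue classes;
for the construction see also Kl{\o}ve et al.\ \cite{KLTT}. Wang, Mazumdar,
and Wornell \cite{WMW} compressed permutations by discarding the order
within blocks. Lemma~\ref{lem}(b) below rests on the easy half of the
inequalities of \cite{DG}, and the Gilbert procedure was applied to the
$\ell_1$ distance already in \cite{BM}. Our contribution is to show that
blocks and residue classes give matching bounds in the Kendall space, and
thereby to remove the theory of inversions from the proof.

Section II relates the Kendall distance to quotients and remainders, and
Section III completes the proof. Section IV, which is not needed for the
theorem, shows that the same lemma also gives an algebraic construction of
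codes of optimal rate. The separate result of \cite{BM} on correcting a fixed
number of errors is not considered here.

\section{Quotients and remainders in the Kendall metric space}
Number the positions in a list by $0,1,\dots,n-1$, and let
$r_\sigma(i)=\sigma^{-1}(i)-1$ be the position of the element $i$ in
$\sigma$. The vector $\bfr_\sigma=(r_\sigma(1),\dots,r_\sigma(n))$
determines $\sigma$. Fix an integer $q\ge1$ and divide every coordinate by
$q$:
$$
  \bfr_\sigma=q\,\bfa_\sigma+\bfb_\sigma,\qquad
  0\le a_\sigma(i)<\lceil n/q\rceil,\quad 0\le b_\sigma(i)<q.
$$
We call the integer vectors $\bfa_\sigma$ and $\bfb_\sigma$ the
{\em quotient} and the {\em remainder} of $\sigma$. For example, if
$\sigma=(3,1,4,2)$ and $q=2$, then $\bfr_\sigma=(1,3,0,2)$,
$\bfa_\sigma=(0,1,0,1)$, and $\bfb_\sigma=(1,1,0,0)$. For
$\bfu\in\integers^n$ put $\|\bfu\|=\sum_i|u(i)|$.

\begin{lemma}\label{lem}
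Let $\sigma,\pi\in\FS$.

(a) If $\bfa_\sigma=\bfa_\pi$, then $d_\tau(\sigma,\pi)<nq$.

(b) If $\bfb_\sigma=\bfb_\pi$, then
$d_\tau(\sigma,\pi)\ge\frac q2\|\bfa_\sigma-\bfa_\pi\|$.
\end{lemma}
\begin{IEEEproof}
(a) Cut the positions into consecutive blocks of length $q$, the last one
possibly shorter. By assumption, each block holds the same elements in
$\sigma$ as in $\pi$. Turn $\sigma$ into $\pi$ by filling the positions from
left to right, each time moving the required element leftward to its place.
No element leaves its block, so each of the $n$ moves takes at most $q-1$
transpositions.

(b) A transposition of neighbors changes two coordinates of the vector of
positions, each by one. Hence
$2d_\tau(\sigma,\pi)\ge\|\bfr_\sigma-\bfr_\pi\|=q\|\bfa_\sigma-\bfa_\pi\|$.
\end{IEEEproof}

\section{Bounds on the size of optimal codes}
For a sequence of distances $d=d(n)$, the {\em capacity} is
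$$
  \sC(d)=\lim_{n\to\infty}\frac{\ln A(n,d)}{\ln n!}.
$$
We prove the two halves of (\ref{eq:main}) in Sections \ref{sec:upper} and
\ref{sec:lower}, and derive the following statement from them in Section
\ref{sec:cap}.

\begin{theorem}[Barg and Mazumdar \cite{BM}]\label{thm}
In each of the following cases the limit exists, and
$$
  \sC(d)=\begin{cases}
    1&\text{if } d=O(n),\\
    1-\epsilon&\text{if } d=\Theta(n^{1+\epsilon}),\ 0<\epsilon<1,\\
    0&\text{if } d=\Theta(n^2).
  \end{cases}
$$
\end{theorem}

{\em Remark.} The proof shows that in all three cases the rate is within
$O(1/\ln n)$ of its limit. It also gives $\sC(d)=1-\epsilon$ whenever
$d=n^{1+\epsilon+o(1)}$, which is the extension noted in \cite{BM}.

\subsection{A Singleton-type bound}\label{sec:upper}
\begin{proposition}\label{prop:upper}
$A(n,nq)\le\lceil n/q\rceil^n$.
\end{proposition}
\begin{IEEEproof}
By Lemma \ref{lem}(a), distinct codewords have distinct quotients, and there
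are at most $\lceil n/q\rceil^n$ quotients.
\end{IEEEproof}

\subsection{A Gilbert-type bound}\label{sec:lower}
\begin{proposition}\label{prop:lower}
$A(n,nq)\ge n!/(12q)^n$.
\end{proposition}
\begin{IEEEproof}
There are at most $q^n$ remainders, so one of them is shared by a set $S$ of
at least $n!/q^n$ permutations. Choose a codeword $\sigma\in S$, delete from
$S$ every $\pi$ with $d_\tau(\sigma,\pi)<nq$, and repeat until $S$ is empty.
The chosen codewords are at distance at least $nq$ from one another.

A permutation $\pi$ deleted on account of $\sigma$ is determined by the
vector $\bfu=\bfa_\sigma-\bfa_\pi$, and $\|\bfu\|<2n$ by Lemma \ref{lem}(b).
Thus one step deletes at most
$$
  \sum_{\bfu\in\integers^n}2^{2n-\|\bfu\|}
  =4^n\Big(\sum_{j\in\integers}2^{-|j|}\Big)^n=12^n
$$
permutations, and at least $|S|/12^n$ codewords are chosen.
\end{IEEEproof}

\subsection{Asymptotics of the bounds}\label{sec:cap}
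\begin{IEEEproof}[Proof of Theorem \ref{thm}]
First let $n\le d\le n^2$. Since $A(n,d)$ is nonincreasing in $d$, we may
use Proposition \ref{prop:lower} with $q=\lceil d/n\rceil\le 2d/n$, and
Proposition \ref{prop:upper} with $q=\lfloor d/n\rfloor\ge d/(2n)$. In the
latter case $q\le n$, so $\lceil n/q\rceil\le 2n/q$. As $n!\ge(n/e)^n$, we
obtain
$$
  \Big(\frac{n^2}{24e\,d}\Big)^n\le A(n,d)\le\Big(\frac{4n^2}{d}\Big)^n.
$$
Taking logarithms and dividing by $\ln n!=n\ln n+O(n)$ gives
\begin{equation}\label{eq:rate}
  \frac{\ln A(n,d)}{\ln n!}=2-\frac{\ln d}{\ln n}+O\Big(\frac1{\ln n}\Big),
\end{equation}
with an absolute implied constant. The left-hand side always lies in $[0,1]$
and is nonincreasing in $d$. By (\ref{eq:rate}) at $d=n$ and $d=n^2$, it is
therefore $1-O(1/\ln n)$ for $d<n$ and $O(1/\ln n)$ for $d>n^2$. Together
with (\ref{eq:rate}), this gives all three cases.
\end{IEEEproof}

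\section{Towards explicit codes of optimal rate}
The greedy choice in Proposition \ref{prop:lower} can be replaced by the
parity checks of a Reed--Solomon code. Codes for the Hamming metric were
converted into Kendall codes of optimal rate earlier by Mazumdar, Barg, and
Z\'emor \cite{MBZ}, who worked with inversion vectors.

By Bertrand's postulate there is a prime $p$ with $n<p\le2n$. Fix an integer
$t$, $1\le t\le n$, and define the {\em syndrome} of $\sigma$ to be the list
of residues
$$
  \sum_{i=1}^n i^j a_\sigma(i)\bmod p\qquad(j=0,1,\dots,t-1).
$$

\begin{proposition}
The permutations with a given remainder and a given syndrome form a code
with distance greater than $qt/2$. One of these codes has size
$M\ge n!/(q^np^t)$.
\end{proposition}
\begin{IEEEproof}
Let $\sigma\ne\pi$ have the same remainder and the same syndrome, and put
$\bfu=\bfa_\sigma-\bfa_\pi$. This vector is nonzero and its coordinates are
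less than $p$ in absolute value, so it is nonzero modulo $p$. It lies in the
kernel of the $t\times n$ matrix $(i^j)$ over ${\mathbb F}_p$, any $t$
columns of which form a nonsingular Vandermonde matrix. Hence $\bfu$ has
more than $t$ nonzero coordinates, and Lemma \ref{lem}(b) gives
$d_\tau(\sigma,\pi)>qt/2$. The second claim holds because these codes
partition $\FS$ into at most $q^np^t$ parts.
\end{IEEEproof}

For $3\le n\le d\le n^2$, take $t=\lceil n/\ln n\rceil$ and
$q=\lceil 2d/t\rceil\le3(d/n)\ln n$. Then $p^t=e^{O(n)}$, and we obtain a
code with distance greater than $d$ whose size satisfies
$$
  \ln M\ge n\ln(n^2/d)-n\ln\ln n-O(n).
$$
The error term is larger than in Section \ref{sec:cap}, but it is still
$o(\ln n!)$. So these codes attain the capacity, and both directions of
Theorem \ref{thm} can be obtained from the pigeonhole principle without
counting the points of any ball. The only nonexplicit step is the choice of
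a remainder and a syndrome for which the code is large.

\end{document}
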